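\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Exact criteria for the thermal melting of a vortex lattice in a two-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vortex lattice of a fast rotating Bose gas has been seen to melt at one third of the temperature allowed by the Gifford-Baym bound. We derive exact criteria for both steps of the KTHNY melting scenario in terms of the vortex positions. For point vortices we prove an identity for the shear modulus at finite temperature, which sums all thermal corrections and strictly improves the bound. Within the KTHNY description we then show that the pair correlation function fixes the exponent of the orientational correlations: its sixth moment makes a universal jump at the hexatic to liquid transition. We also obtain in closed form the leading correction due to the vortex cores. Evaluated to first order and in a local density approximation, the expected reduced melting temperature drops from 0.5 to 0.21, for a measured value of 0.16.
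\end{abstract}

\maketitle

A two-dimensional crystal can lose its order in two steps. In the theory of Kosterlitz, Thouless, Halperin, Nelson and Young (KTHNY)~\cite{Kosterlitz1973,Nelson1979,Young1979}, free dislocations first remove the resistance to shear, and free disclinations then remove the stiffness of the bond orientation. Each step takes place when a renormalized stiffness reaches a universal value. The theory does not provide these stiffnesses, which is the main obstacle to a quantitative test.

Sharma \textit{et al.}~\cite{Sharma2024} observed the melting of the vortex lattice of a rotating quasi-two-dimensional Bose gas. They reported a hexatic to liquid transition at $\tau=T/T_{\rm BKT}=0.16\pm0.01$, with $T_{\rm BKT}$ the superfluid critical temperature, whereas the bound of Gifford and Baym~\cite{Gifford2008} is $\tau\simeq0.5$. The phases were identified by comparing decay lengths of the pair correlation function $g(r)$ and of the orientational correlation function $G_6(r)$. Classical field simulations by Bereta \textit{et al.}~\cite{Bereta2026} later found melting at half the bound, and left the discrepancy unexplained.

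The bound goes back to work on electron layers and superconducting films~\cite{Thouless1978,Fisher1980}, and uses the zero-temperature shear modulus of point vortices~\cite{Tkachenko1966}. Corrections to it are known from numerical work. Monte Carlo simulations of point vortices find a weakly first order transition at 0.62 times the bound~\cite{Caillol1982}. Dodgson \textit{et al.}~\cite{Dodgson2000} evaluated the first thermal correction to the modulus and resummed classes of higher diagrams. Cozzini \textit{et al.}~\cite{Cozzini2006} computed the modulus with finite cores at $T=0$. Exact sum rules for $g(r)$ are available in the liquid~\cite{Kalinay2000}.

In this Letter we give exact expressions for the two KTHNY stiffnesses of a system of point vortices. The first is an identity for the shear modulus, valid to all orders in temperature. The second relates the orientational stiffness to $g(r)$, so that $g(r)$ and $G_6(r)$ are not independent diagnostics. We then include the vortex cores analytically and return to the experiment. The derivations are in the Supplementary Material.

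We first recall the two criteria~\cite{Nelson1979}. An incompressible triangular crystal with spacing $a$ and renormalized shear modulus $C$ is stable only if $Ca^2\geq4\pi k_BT$, with equality at the unbinding temperature $T_1$. In the hexatic phase, $G_6(r)\propto r^{-\eta_6}$ with $\eta_6=18k_BT/(\pi K_A)$, where $K_A$ is the Frank constant. This phase ends at the temperature $T_2$ where $\eta_6=1/4$.

We consider atoms of mass $M$ rotating at frequency $\Omega$, with vortex density $n_v=M\Omega/(\pi\hbar)=2/(\sqrt3a^2)$. When the cores are small, $N$ vortices at positions $z_j=x_j+iy_j$ in a periodic box form a one-component plasma with weight $e^{-\D U}$, where
\begin{equation}
U=\sum_{i<j}V(z_i-z_j)+\frac N2V_0,\qquad \D=\frac{2\pi\hbar^2n_s}{Mk_BT}.
\label{eq:U}
\end{equation}
Here $V$ is the periodic version of $-\ln|z|$, $V_0$ is the self-energy and $n_s$ is the superfluid density. We neglect the rare vacancies and interstitials. The first criterion then reads $8C/(n_vk_BT)\geq16\sqrt3\pi$. Inserting the Tkachenko value $C=n_s\hbar\Omega/4$ gives the Gifford-Baym bound $\D\geq16\sqrt3\pi\simeq87$.

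Our first result is the following identity, which holds for every $N$ and every $\D>2$:
\begin{equation}
\frac{8C}{n_vk_BT}=\D-2+\frac2N-\V,\quad
\V=\frac{(\D-2)^2}{\pi^2n_v^2N}\Var W.
\label{eq:identity}
\end{equation}
In this formula $W=\sum_{i<j}\wp(z_i-z_j)$, where $\wp$ is the Weierstrass function of the box, that is the periodic version of $1/z^2$, and $\Var W=\langle|W|^2\rangle-|\langle W\rangle|^2$. Anharmonic phonons and bound dislocation pairs are all included. In a large system $\V=\D-2$ in both fluid phases, and $\V$ drops by $16\sqrt3\pi$ on entering the crystal. The exact form of the first KTHNY criterion is therefore
\begin{equation}
\D_1=16\sqrt3\pi+2+\V(\D_1)>89,
\label{eq:D1}
\end{equation}
where $\V$ is taken on the crystal side. The inequality follows from $\V\geq0$ and involves no expansion.

At low temperature $\V$ tends to a single integral of elliptic functions, equal to $26$. Hence $C=(n_s\hbar\Omega/4)(1-28/\D)$ to first order. The coefficient 28 was found in Ref.~\cite{Dodgson2000} by numerical evaluation of self-energy diagrams, which provides an independent check of Eq.~\eqref{eq:identity}.

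Our second result concerns the cores. Let $\mu$ be the local chemical potential, measured from the trapping plus centrifugal potential, and $\tilde g$ the dimensionless interaction constant. Expanding the Gross-Pitaevskii energy in $\hbar\Omega/\mu$, we find at $T=0$
\begin{equation}
C=\frac{M\Omega}{4\hbar\tilde g}\,(\mu-\gamma\hbar\Omega),\quad
\gamma=\frac32L_{-3}(2)-\frac34\simeq0.422,
\label{eq:core}
\end{equation}
where $L_{-3}(2)=1-2^{-2}+4^{-2}-5^{-2}+\cdots$. The relative error is of order $(\hbar\Omega/\mu)^2$, up to logarithms. Keeping the first order in both $1/\D$ and $\hbar\Omega/\mu$, with $\D=2\pi\mu/(\tilde gk_BT)$, we obtain
\begin{equation}
k_BT_1\simeq\frac{2\pi}{115}\,\frac{\mu-0.422\,\hbar\Omega}{\tilde g},
\label{eq:T1}
\end{equation}
in place of the expression $2\pi\mu/(87\tilde g)$ used in Refs.~\cite{Sharma2024,Bereta2026}.

Our third result concerns the hexatic phase. The conformal invariance of the logarithmic interaction turns a modulation of the vortex density into a curvature of the plane, which frustrates orientational order. As a consequence the structure factor $S(k)$ of point vortices obeys
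\begin{equation}
\frac1{S(k)}=\frac{2\pi n_v\D}{k^2}+1-\frac\D4+\Delta(k),
\label{eq:S}
\end{equation}
where, to leading order at small $k$,
\begin{equation}
\Delta(k)=
\begin{cases}
C/(n_vk_BT)&\text{crystal},\\[1pt]
9k^2/(2\pi\eta_6n_v)&\text{hexatic},\\[1pt]
k^2/(48\pi n_v)&\text{liquid}.
\end{cases}
\label{eq:Delta}
\end{equation}
The last line is the sum rule of Kalinay \textit{et al.}~\cite{Kalinay2000}. The second line shows that $\Delta(k)$ drops by a universal factor $864$ at $T_2$.

In real space, define the reduced sixth moment
\[
I_6=n_v(\pi n_v\D/2)^3\int d^2r\,r^6\,[g(r)-1].
\]
Its value in the liquid is $I_6^{\rm liq}=\frac34(\D-6)(8-3\D)$~\cite{Kalinay2000}. In the hexatic phase Eq.~\eqref{eq:Delta} gives
\begin{equation}
I_6=I_6^{\rm liq}+\D\left(\frac{324}{\eta_6}-\frac32\right).
\label{eq:I6}
\end{equation}
The exponent of $G_6(r)$ is thus determined by the vortex pair distances alone, with no free parameter. The effect is large: for $6<\D<580$, $I_6$ is negative in the liquid and positive in any hexatic phase.

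We now turn to the experiment of Ref.~\cite{Sharma2024}, using the local density approximation. Melting starts at the edge of the cloud, as anticipated in Refs.~\cite{Gifford2008,Sharma2024}. Defects were counted within $0.7R_{\rm TF}$, where $R_{\rm TF}$ is the Thomas-Fermi radius, so they should start to proliferate when $T_1$ is reached on the rim of this disk. The measured threshold is $\Omega=(0.84\pm0.04)\,\omega_r$, with $\omega_r$ the radial trap frequency. There we find $\D=278$ at the center and $\D=154\pm14$ on the rim.

Table~\ref{tab:tau} lists the resulting melting temperatures. Equation~\eqref{eq:T1} gives $\tau=0.21$, and the Monte Carlo threshold $\D\simeq140$~\cite{Caillol1982} gives $\tau=0.18$. The reported factor of three thus splits into a factor 1.8 from the inhomogeneity and a factor 1.3 to 1.6 from thermal fluctuations. The core term in Eq.~\eqref{eq:T1} is only 3\% and cannot be the cause of the discrepancy.

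\begin{table}[t]
\caption{Reduced melting temperature $\tau$ for the parameters of Ref.~\cite{Sharma2024} at $\Omega=0.84\,\omega_r$. The measured value is $0.16\pm0.01$.}
\label{tab:tau}
\begin{ruledtabular}
\begin{tabular}{lcc}
Criterion&$r=0$&$r=0.7R_{\rm TF}$\\
\hline
$\D=87$~\cite{Gifford2008}&0.51&0.28\\
Eq.~\eqref{eq:T1}&0.38&0.21\\
$\D=140$~\cite{Caillol1982}&0.32&0.18
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph{Discussion} These results do not all have the same status. Equation~\eqref{eq:identity} is proved for the model~\eqref{eq:U}, but the bound it gives without further input, $\D_1>89$, is only 2\% above the previous one. The value 115 is a first-order estimate, whose thermal part already follows from Ref.~\cite{Dodgson2000}. We have not shown that $\V$ stays above its low-temperature limit, although the Monte Carlo threshold suggests that it does.

Equations~\eqref{eq:Delta} and~\eqref{eq:I6} combine an exact change of variables with the long-wavelength free energy that defines each KTHNY phase. They neither locate $T_2$ nor prove that a hexatic phase exists, but they provide a sharp test of its existence. This test requires uniform samples much larger than the hundred or so vortices of Ref.~\cite{Sharma2024}.

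Finally, Table~\ref{tab:tau} is only an estimate, since the cloud radius is about six lattice spacings. It does lead to a prediction that can be checked on existing images. At the observed threshold the central value of $\D$ is twice the Monte Carlo melting value, so the center should still be ordered and the defects should lie in an outer ring. The simulations of Ref.~\cite{Bereta2026} have $\hbar\Omega/\mu\gtrsim0.2$, where we do not expect Eq.~\eqref{eq:core} to be quantitative.

\paragraph{Conclusion} We have expressed the shear modulus of point vortices as an exact variance, and their Frank constant as a moment of the pair correlation function. Together with the closed form of the core correction, this gives criteria for both melting steps that involve no adjustable parameter. A rotating gas with a uniform density would allow one to follow the two universal jumps from the vortex positions alone.

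\clearpage
\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}
\centerline{\textbf{Supplementary Material}}

\section{Shear modulus of point vortices}

We prove Eq.~\eqref{eq:identity}. We set $\beta=1/(k_BT)$, $\nu=\pi n_v$, $m=\D/2$ and $\partial=(\partial_x-i\partial_y)/2$. In this section wave vectors are complex numbers $k=k_x+ik_y$. In a box of area $A$, with $\alpha=\pi/A$,
\[
V=2\alpha\sum_{k\neq0}\frac{e^{i\bm k\cdot\bm r}}{|k|^2},\qquad V_0=\lim_{z\to0}\,(V+\ln|z|).
\]
A shear of complex amplitude $w$ acts on the box and on the vortices as
\[
z\to\frac{z+w\bar z}{\sqrt{1-|w|^2}},\qquad k\to\frac{k-w\bar k}{\sqrt{1-|w|^2}}.
\]
It raises the free energy $F$ of a triangular crystal by $2CA|w|^2$, so that $C=\partial_w\partial_{\bar w}F/(2A)$ at $w=0$. We use this as the definition of $C$ for any box. Differentiating the partition function gives the usual fluctuation formula~\cite{Squire1969}
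\begin{equation}
2\beta CA=\D\langle\partial_w\partial_{\bar w}U\rangle-\D^2\Var\Sigma,\quad\Sigma=\partial_wU.
\label{eq:fluct}
\end{equation}

The first term is found from the analytic dependence on the shape of the box, as in the theory of Hall viscosity~\cite{Hall}. Take periods $L$ and $L\hat\tau$, and write $z=L(s+\hat\tau t)$. Then
\begin{align*}
V&=-\ln\left|\frac{\vartheta_1(\pi(s+\hat\tau t)|\hat\tau)}{\eta(\hat\tau)}\right|+\pi t^2\,{\rm Im}\,\hat\tau,\\
V_0&=-\ln\left(2\pi|\eta(\hat\tau)|^2\sqrt{{\rm Im}\,\hat\tau/A}\right).
\end{align*}
The shear keeps $s$ and $t$ fixed and maps $\hat\tau$ to $(\hat\tau+w\bar{\hat\tau})/(1+w)$, which is holomorphic in $w$. It multiplies ${\rm Im}\,\hat\tau$ by $(1-|w|^2)/|1+w|^2$. Hence $V$ is harmonic in $w$, and
\begin{equation}
V_0=-\tfrac12\ln(1-|w|^2)+\text{harmonic}.
\label{eq:V0}
\end{equation}
It follows that $\partial_w\partial_{\bar w}U=N/4$ for every configuration.

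For the second term, let $f=-2\partial V$. This function is odd and equals $1/z+O(|z|)$ near the origin. The Fourier series give
\begin{equation}
f=-2i\alpha\sum_{k\neq0}\frac{e^{i\bm k\cdot\bm r}}k,\qquad
\partial_wV=2\alpha\sum_{k\neq0}\frac{e^{i\bm k\cdot\bm r}}{k^2},
\label{eq:fourier}
\end{equation}
and $\partial_wV$ is bounded. Away from the origin we have
\[
\bar\partial f=-\alpha,\quad\partial f=-\wp+{\rm const},\quad\bar\partial\,\partial_wV=-f/2.
\]
Define $F_j=\sum_{i\neq j}f(z_j-z_i)=-2\partial_jU$, which satisfies $\sum_jF_j=0$. With the projector $\Pi_{ij}=\delta_{ij}-1/N$, the relations above become
\[
\bar\partial_iF_j=-\nu\Pi_{ij},\qquad\bar\partial_j\Sigma=-F_j/2,
\]
together with $\sum_j\partial_jF_j=-2W+{\rm const}$.

The function $\sum_jF_j^2-4\nu\Sigma-2W$ is therefore holomorphic in each $z_j$ away from coincidences. When $z_1\to z_2$, the simple poles of $F_1^2$ and $F_2^2$ cancel each other, and their double poles cancel that of $2W$. The singularities are removable and the configuration space is compact, so the function is constant:
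\begin{equation}
4\nu\Sigma=\sum_jF_j^2-2W+{\rm const}.
\label{eq:heat}
\end{equation}
Identities of this type are known for the elliptic Calogero-Sutherland model~\cite{Langmann2006}.

We now use the scalar product $\langle\bar XY\rangle$. Since $\partial_j(-\D U)=mF_j$, the adjoint of $b_j=\bar\partial_j$ is $b_j^\dagger=-\partial_j-mF_j$, and
\[
[b_i,b_j^\dagger]=m\nu\,\Pi_{ij},\qquad[b_i^\dagger,b_j^\dagger]=0.
\]
These are bosonic commutation relations. Consider
\[
X=\sum_j(b_j^\dagger)^2\,1=m^2\sum_jF_j^2-2mW+{\rm const}.
\]
The weight vanishes as $|z_i-z_j|^\D$ and the integrands below diverge at most as $|z_i-z_j|^{-4}$. For $\D>2$ we may thus integrate by parts without contributions from coincidences. Because $b_j1=b_jW=0$, the function $X$ is orthogonal to $1$ and to $W$. The commutation relations give
\[
\langle|X|^2\rangle=2m^2\nu^2\,{\rm tr}\,\Pi^2=2m^2\nu^2(N-1).
\]
Equation~\eqref{eq:heat} becomes the orthogonal decomposition
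\[
4\nu\Sigma=X/m^2-2(1-1/m)\,W+{\rm const},
\]
from which
\[
\D^2\Var\Sigma=\frac{N-1}2+\frac{(m-1)^2}{\nu^2}\Var W.
\]
Inserting this in Eq.~\eqref{eq:fluct} and multiplying by $4/N$ proves Eq.~\eqref{eq:identity}.

For a crystal, as in any definition of a shear modulus, the average is restricted to a given arrangement of lattice rows. Changing this arrangement requires a dislocation pair to be separated across the box. In the KTHNY solid this has a vanishing weight at large size, so the restriction adds no boundary term.

As a check, at $\D=2$ the exact partition function depends on the shape only through the factor $\sqrt{{\rm Im}\,\hat\tau}\,|\eta(\hat\tau)|^2$~\cite{Forrester2006}. This gives $8\beta C/n_v=2/N$, which is the limit of Eq.~\eqref{eq:identity} as $\D\to2$.

\section{Low temperature limit}

We write $z_j=R_j+u_j$, with $R_j$ on the triangular lattice, and define
\[
\phi_p(\bm k)=\nu^{-p/2}\sum_{R\neq0}\frac{e^{i\bm k\cdot\bm R}}{R^p}.
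\]
The sums of $R^{-2}$, $R^{-3}$ and $R^{-4}$ vanish by symmetry. To second order in the unitary Fourier components $u_{\bm k}$,
\begin{align*}
\delta U&=\frac\nu2\sum_{\bm k}\left[|u_{\bm k}|^2-{\rm Re}\,(\phi_2u_{\bm k}u_{-\bm k})\right],\\
\delta W&=-3\nu^2\sum_{\bm k}\phi_4\,u_{\bm k}u_{-\bm k}.
\end{align*}
The first line gives $\langle|u_{\bm k}|^2\rangle=[m\nu(1-|\phi_2|^2)]^{-1}$, and Wick's theorem then yields
\begin{equation}
\lim_{\D\to\infty}\V=2\,\overline{\Lambda^2},\qquad\Lambda=\frac{6|\phi_4|}{1-|\phi_2|^2},
\label{eq:Vinf}
\end{equation}
where the bar denotes the average over the Brillouin zone.

We take $a=1$ and map the zone onto the lattice cell by $\bm k\cdot\bm R=2\nu\,{\rm Im}(\bar zR)$. Up to signs, the sums $\nu^{p/2}\phi_p$ are the Laurent coefficients in $y$ of Kronecker's function $e^{-\nu\bar zy}\sigma(z+y)/[\sigma(z)\sigma(y)]$~\cite{Weil1976}. The Weierstrass functions $\sigma$, $\zeta$ and $\wp=-\zeta'$ now refer to the triangular lattice. Expanding, with $f=\zeta-\nu\bar z$ and $\wp''=6\wp^2$, we get
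\[
\Lambda=\frac{|3\wp^2+4f\wp'+6f^2\wp-f^4|}{4\nu^2-|\wp-f^2|^2}.
\]
This is evaluated with the rapidly converging series
\[
\zeta=z^{-1}-5.86303\,z^5-6.00964\,z^{11}-5.99972\,z^{17}-\cdots
\]

We average $\Lambda^2$ over the 48 points $z=e^{i\pi/6}(p+qe^{i\pi/3})/\sqrt{48}$ of the cell. Apart from the origin, the inequivalent values are:
\begin{center}
\begin{tabular}{ccc|ccc}
$(p,q)$&weight&$\Lambda^2$&$(p,q)$&weight&$\Lambda^2$\\
\hline
(1,0)&6&8.29&(3,0)&6&0.96\\
(1,1)&6&30.89&(2,2)&3&34.20\\
(2,0)&6&3.80&(3,1)&6&3.45\\
(2,1)&12&15.15&(4,0)&2&0
\end{tabular}
\end{center}
Near the origin $\Lambda^2\to1+\lambda^2+2\lambda\cos(6\arg z)$, with $\lambda=4.299$. By Poisson summation, the last term produces an error $2\lambda^2\cos(6\varphi)/n$ on a grid of $n$ points tilted by $\varphi$. We cancel it by assigning to the origin the value $1+\lambda^2-2\lambda^2\cos6\varphi$, here $56.44$. The result is $\overline{\Lambda^2}=13.02$. The 37-point grid generated by $1/(4+3e^{i\pi/3})$ gives $12.95$. Hence $\V\to26$ and $16\sqrt3\pi+2+\V\to115$.

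\section{Finite vortex cores}

We derive Eq.~\eqref{eq:core}, with $\hbar=M=1$ so that $\nu=\Omega$. We work at fixed $\mu$ and fixed vortex density, and now use a bar for the average over a lattice cell.

Outside the cores, minimizing the Gross-Pitaevskii grand potential over the atomic density gives the density of grand potential $-(\mu-v^2/2)^2/(2\tilde g)$, where $v$ is the velocity in the rotating frame. The quantum pressure contributes at relative order $(\Omega/\mu)^2$. To leading order $v=|f|$, with $f$ taken for one lattice cell, so that $\alpha=\Omega$. Since this flow minimizes $\overline{v^2}$, its first correction also contributes at relative order $(\Omega/\mu)^2$.

Near a vortex $f=1/z-\Omega\bar z-Gz+O(z^3)$, and the shear enters through the quadrupolar flow $G=O(\Omega|w|)$. The core is axially symmetric, so its energy has no term linear in $G$. The quadratic term is of order $(\mu/\tilde g)|G|^2\xi^4$, up to a logarithm, where $\xi\sim\mu^{-1/2}$ is the healing length. This is again of relative order $(\Omega/\mu)^2$. The part of the mean grand potential density that depends on $w$ is thus
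\begin{equation}
2C|w|^2=\frac\mu{2\tilde g}\,\overline{|f|^2}-\frac1{8\tilde g}\,\overline{|f|^4}+{\rm const}.
\label{eq:outer}
\end{equation}
The divergences at the cores do not depend on $w$. They can be removed by any isotropic cutoff, in real or in Fourier space, because the cross term between $G$ and $1/z$ vanishes on angular integration.

By Eqs.~\eqref{eq:V0} and~\eqref{eq:fourier},
\[
\overline{|f|^2}=4\Omega^2\sum_{K\neq0}|K|^{-2}={\rm const}+\Omega|w|^2,
\]
where $K$ runs over the reciprocal lattice. We have used that the harmonic part of $V_0$ starts at order $w^3$ for a triangular cell. In the same way
\[
\overline{f^2}=4\Omega^2\sum_{K\neq0}K^{-2}=\partial_w\overline{|f|^2}=\Omega\bar w.
\]
The function $f^2-4\Omega\,\partial_wV-\wp$ is holomorphic and bounded, hence constant. The other Fourier coefficients of $f^2$ are therefore $-\Omega(\bar K/K)(1-8\Omega/|K|^2)$, and Parseval's theorem gives
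\[
\overline{|f|^4}=\Omega^2|w|^2+\Omega^2\sum_{K\neq0}\left(1-\frac{16\Omega}{|K|^2}+\frac{64\Omega^2}{|K|^4}\right).
\]
With a smooth cutoff the sum of the first term is independent of $w$. The second term contributes $-4\Omega^2|w|^2$.

For the third term, the shear multiplies $|K|^2$ by $1+2|w|^2-2|w|\cos2\theta$, where $\theta$ is the angle between $K$ and the strain axis. After averaging over the six equivalent directions, $|K|^{-4}$ is multiplied by $1+2|w|^2$. For the undeformed lattice $|K|=2\Omega|R|$ and $\sum_{R\neq0}|R|^{-4}=\pi^2L_{-3}(2)/a^4$, so that $64\Omega^2\sum_{K\neq0}|K|^{-4}=3L_{-3}(2)$. Altogether
\[
\overline{|f|^4}={\rm const}+[\,6L_{-3}(2)-3\,]\,\Omega^2|w|^2,
\]
and Eq.~\eqref{eq:outer} gives Eq.~\eqref{eq:core}.

The mean atomic density is $\bar n\simeq[\mu-\frac12\Omega\ln(\mu/\Omega)]/\tilde g$. The modulus therefore approaches $\bar n\Omega/4$ from above as $\Omega/\mu\to0$, consistently with the maximum found numerically in Ref.~\cite{Cozzini2006}.

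\section{Structure factor in the three phases}

We derive Eqs.~\eqref{eq:S} to~\eqref{eq:I6}. From now on $k=|\bm k|$. Let $\mathcal F[\rho]$ be the minimal free energy among all vortex distributions with mean density $\rho=n_ve^{\chi(\bm r)}$. Linear response gives, to second order in the Fourier coefficients of $\chi$,
\begin{equation}
\beta\,\delta\mathcal F=\frac N2\sum_{\bm k\neq0}\frac{|\chi_{\bm k}|^2}{S(k)}.
\label{eq:response}
\end{equation}

We split the microscopic density into $\rho$ and a neutral fluctuation. The cross term in $U$ has zero mean. The energy of the fluctuation is the Dirichlet integral of its potential outside small disks of radius $\varepsilon$ around the vortices, plus $\frac12\ln\varepsilon$ for each disk.

Now give the plane the metric $ds^2=e^\chi|dz|^2$, in which the mean vortex density is uniform and equal to $n_v$. The Dirichlet integral is unchanged. The radius of the $j$th disk becomes $\varepsilon e^{\chi(z_j)/2}$, so the flat energy equals the curved one minus $\frac14\sum_j\chi(z_j)$. The flat entropy equals the curved one minus $k_B\int\rho\chi$. Therefore, exactly,
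\begin{equation}
\beta\mathcal F=\frac\D2\iint\rho V\rho+\left(1-\frac\D4\right)\int\rho\chi+\beta\Phi,
\label{eq:conformal}
\end{equation}
where $\Phi$ is the free energy of a plasma of uniform mean density on the curved surface. This covariance is familiar from work on the liquid phase~\cite{Conformal}. The first two terms of Eq.~\eqref{eq:conformal} give the explicit terms of Eq.~\eqref{eq:S}, and $\Phi$ gives $\Delta(k)$.

The functional $\Phi$ depends only on the intrinsic geometry, whose Gaussian curvature is $\mathcal K=-\frac12e^{-\chi}\nabla^2\chi$. We now make the assumptions that define the KTHNY phases: the plasma screens perfectly, and apart from the Coulomb potential its only long-ranged fields are those of the broken symmetries. All other fields contribute local terms to $\Phi$. The area is fixed and the integral of $\mathcal K$ vanishes, so local terms start with $\mathcal K^2$ and enter $\Delta(k)$ at order $k^4$. Only the long-ranged fields remain to be considered.

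In the liquid, the long-wavelength modes of the potential give
\[
\beta\Phi=\frac1{96\pi}\int d^2r\,|\nabla\chi|^2,
\]
which is the sum rule of Ref.~\cite{Kalinay2000}. This term is opposite to the free energy of a massless scalar field. It relies only on perfect screening~\cite{Jancovici1994}, so it is also present in the hexatic phase.

In the hexatic phase the bond angle $\theta$ has in addition the energy~\cite{Nelson1987}
\[
\frac{K_A}2\int d^2r\,|\nabla\theta-\bm{\mathcal A}|^2,\qquad\bm{\mathcal A}=\tfrac12\,\hat{\bm z}\times\nabla\chi,
\]
where $\bm{\mathcal A}$ is the spin connection and $K_A$ is the renormalized constant. There are no free disclinations, so $\theta$ is smooth. Since $\nabla\cdot\bm{\mathcal A}=0$, the cross term vanishes, leaving $\frac18K_A\int|\nabla\chi|^2$ and the energy of a free field. The fluctuations of that field add $-\frac1{96\pi}\int|\nabla\chi|^2$ to $\beta\Phi$~\cite{Polyakov1981,David1987}, which cancels the Coulomb term. Hence
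\[
\Delta(k)=\frac{\beta K_Ak^2}{4n_v}=\frac{9k^2}{2\pi\eta_6n_v}.
\]

In the crystal, curvature costs the stretching energy $\frac Y2\int(\nabla^{-2}\mathcal K)^2$~\cite{Nelson1987}. The Young modulus is $Y=4C$ because the density is constrained. Thus $\Phi=\frac C2\int\chi^2$ and $\Delta=\beta C/n_v$. This completes Eq.~\eqref{eq:Delta}.

The crystal value can be checked against the harmonic theory of the second section. There $S(k)=k^2/[\D\nu(1+|\phi_2|)]$ with $|\phi_2|\simeq1-k^2/(8\nu)$, so that $1/S=2\nu\D/k^2-\D/8$. This agrees with Eq.~\eqref{eq:S} at large $\D$, where $\beta C/n_v=\D/8$.

Finally, the coefficient of $k^6$ in $S(k)$ is $-\frac{n_v}{2304}\int d^2r\,r^6[g(r)-1]$. By Eq.~\eqref{eq:S}, adding $ck^2/n_v$ to $\Delta$ changes $S$ by $-ck^6/[n_v(2\pi n_v\D)^2]$, and therefore changes $I_6$ by $72\pi\D c$. Taking $c=9/(2\pi\eta_6)-1/(48\pi)$ gives Eq.~\eqref{eq:I6}.

\section{Estimation for the trapped gas}

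We use the parameters of Ref.~\cite{Sharma2024}, in units where $\hbar=M=\omega_r=1$: $N_{\rm at}=10^5$ atoms, $\tilde g=0.0467$, $k_BT=11.0$ and $\kappa=1.5\times10^{-4}$. The effective potential is $V_\Omega=\frac12(1-\Omega^2)r^2+\frac12\kappa r^4$. The Thomas-Fermi normalization
\[
\frac{\tilde gN_{\rm at}}\pi=\frac{1-\Omega^2}4R_{\rm TF}^4+\frac\kappa3R_{\rm TF}^6
\]
gives, at $\Omega=0.84$, $R_{\rm TF}^2=136$ and $\mu_{\rm TF}=21.4$. At fixed atom number the vortex energy raises the chemical potential by about $\frac12\Omega\ln(\mu_{\rm TF}/\Omega)=1.4$.

The local chemical potential $\mu(0)-V_\Omega(r)$ is then $22.8$ at the center and $12.6$ at $0.7R_{\rm TF}$. Neglecting the thermal depletion, this corresponds to $\D=278$ and $\D=154$. The second value becomes $166$ at $\Omega=0.80$ and $140$ at $\Omega=0.88$. The entries of Table~\ref{tab:tau} are $0.16\,\D(r)/\D_c$, where $\D_c$ is the threshold of each criterion. For Eq.~\eqref{eq:T1}, $\D_c=115/[1-\gamma\Omega/\mu(r)]$.

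\end{document}
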